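\documentclass[a4paper,12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\bf Reliable broadcast in radio grids with locally bounded faults: the Euclidean threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider Koo's radio network, in which every point of $\Z^d$ transmits to all points within distance $r$ and an adversary corrupts at most $t$ nodes in each neighborhood. In the plane, the number of faults that reliable broadcast can tolerate has been known since 2005 for the maximum norm. For the Euclidean norm, the known estimates for Byzantine faults left a gap from about $0.23\pi r^2$ to about $0.3\pi r^2$. We prove that the threshold is
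$$\Big(\frac{\pi}{6}+\frac{\sqrt3}{4}\Big)r^2-\frac{\sqrt3}{2}\,\delta(r)\,r+o(r),$$
where $r-\delta(r)$ is the inradius of the convex hull of the lattice points in the disc of radius $r$. For crash faults both terms double. A majority protocol with $O(r^2)$ short messages per node comes within $O(r)$ of the threshold. We also determine the leading term in every dimension.
\end{abstract}

\section{Introduction and main results}

We study the spreading of one bit through a radio network in which some nodes are faulty. The nodes are the points of $\Z^d$, $d\ge2$, and each node knows its position. Given a range $r\ge1$, the neighborhood of $x$ is
$$N(x):=\{y\in\Z^d:\ |y-x|\le r\},$$
where $|\cdot|$ is the Euclidean norm. Two distinct nodes are adjacent if their distance is at most $r$, and paths are taken in this graph. Nodes transmit in synchronous rounds under a fixed collision-free schedule. A transmission of $x$ is received, with the identity of its sender, by every node of $N(x)$.

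The origin is a correct node and holds a bit. A set $F\not\ni0$ of nodes, unknown to the correct nodes, is faulty. In the \emph{crash} model faulty nodes may stop transmitting. In the \emph{Byzantine} model they may transmit arbitrary messages in their own time slots. A deterministic protocol achieves \emph{reliable broadcast} if every correct node eventually and irrevocably commits to the bit of the origin. The faults are restricted only locally.

\begin{definition}
The load of $F\subset\Z^d$ is $L(F):=\max_{x\in\Z^d}\#(F\cap N(x))$. The set $F$ is $t$-local if $L(F)\le t$. The threshold $t_c(r)$ (resp. $t_b(r)$) is the least integer $t$ for which no protocol achieves reliable broadcast against all $t$-local sets of crash (resp. Byzantine) faults.
\end{definition}

This model was introduced by Koo \cite{Koo} in the plane, for several norms. It has since been extended to adversaries that cause collisions \cite{KBKV,AGGMN} and to nodes that must save energy \cite{KPSY}. Our aim is to determine $t_c$ and $t_b$ for the Euclidean norm, which describes isotropic transmission.

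\subsection{Known results for the maximum norm and for general graphs}

Suppose that $d=2$, $r$ is an integer and the neighborhoods are squares of side $2r+1$. Koo \cite{Koo} placed Byzantine faults on half of a strip of width $r$ and showed that broadcast is impossible for $t\ge\frac12r(2r+1)$. Bhandari and Vaidya \cite{BV1,BV2} gave a protocol for every smaller $t$, and showed that the crash threshold is $r(2r+1)$. Their protocol passes the bit from a neighborhood that has committed to a node just outside it, along $2t+1$ disjoint paths contained in a single neighborhood.

For general graphs, Pelc and Peleg \cite{PP} observed that broadcast is impossible if the union of two $t$-local sets disconnects the network. Pagourtzis, Panagiotakos and Sakavalas \cite{PPS} proved that this is the only obstruction when the graph is known to the nodes. Their criterion turns the threshold into a minimum over all vertex cuts, which remains to be evaluated for a given network.

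\subsection{Known results for the Euclidean norm}

For discs in the plane, Bhandari and Vaidya \cite{BV1} argued by area estimates that, for large $r$, broadcast tolerates about $0.23\pi r^2$ Byzantine faults, and that Koo's strip prevents it with about $0.3\pi r^2$. The figures for crash faults are twice as large. To our knowledge this gap has remained open.

The difficulty is that the corrupted set may have any shape. One has to show that no curved or irregular barrier has a substantially smaller load than a flat one.

\subsection{Main results}

Write $B_\rho(x)$ for the open Euclidean ball, and set
$$\sigma_d:=\vol\{z\in B_1(0)\subset\R^d:\ |z_1|\le1/2\}.$$
Thus $\sigma_2=\frac\pi3+\frac{\sqrt3}2$ and $\sigma_3=\frac{11\pi}{12}$.

\begin{theorem}\label{Th1}
For every $d\ge2$ and $r>\sqrt d$,
$$\sigma_d\,(r-\sqrt d)^d\le t_c(r)\le2\,t_b(r)\le\sigma_d\,(r+\sqrt d/2)^d+r(2r+1)^{d-2}.$$
In particular, $t_c(r)=\sigma_dr^d+O(r^{d-1})$ and $t_b(r)=\frac12\sigma_dr^d+O(r^{d-1})$.
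\end{theorem}

In the plane we also identify the next term. It depends on the arithmetic of $r$ through
\begin{equation}\label{delta}
\delta(r):=r-\min_{|n|=1}\ \max_{v\in N(0)}v\cdot n.
\end{equation}
The number $r-\delta(r)$ is the inradius of the convex hull of $N(0)$. Every point of norm at most $r-\sqrt2$ lies in a unit square with vertices in $N(0)$, so $0\le\delta(r)\le\sqrt2$.

\begin{theorem}\label{Th2}
Let $d=2$. As $r\to+\infty$,
$$t_c(r)=\sigma_2r^2-\sqrt3\,\delta(r)\,r+o(r),\qquad
t_b(r)=\frac{\sigma_2}2r^2-\frac{\sqrt3}2\,\delta(r)\,r+o(r).$$
\end{theorem}

The Byzantine protocol behind these two theorems uses very many paths. In the plane, a loss of $O(r)$ faults is enough to make it efficient.

\begin{theorem}\label{Th3}
Let $d=2$, $r\ge8$ and $t\le\frac12\sigma_2r^2-7r$. Reliable broadcast against $t$-local Byzantine faults is achieved by a protocol in which each node transmits $O(r^2)$ messages of $O(\log r)$ bits. Each node outside $N(0)$ commits by a majority vote over $2t+1$ paths, which are found by a maximum flow computation in one neighborhood.
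\end{theorem}

\subsection{Comments on Theorems~\ref{Th1}--\ref{Th3}}

The critical proportion of Byzantine nodes in a large neighborhood is $\frac16+\frac{\sqrt3}{4\pi}\approx0.3045$ in the plane and $\frac{11}{32}$ in space. It tends to $\frac12$ as $d\to+\infty$. For square neighborhoods it is $\frac14$.

The strip parallel to an axis gives the correct leading term, but not the correct second term. For integer $r$, its load is at least $\sigma_2r^2-O(r^{2/3})$ by Lemma~\ref{count} below. On the other hand, with $k=\lfloor\sqrt{2r-1}\rfloor$, every $z\in N(0)$ satisfies $kz_1+z_2\le kr$. Hence $\delta(r)\ge r-kr/\sqrt{k^2+1}=\frac14+o(1)$. A slightly tilted strip therefore saves the adversary a number of faults of order $r$.

Koo's Certified Propagation Algorithm, in which a node outside $N(0)$ commits once $t+1$ neighbors have announced the same bit, does not reach the threshold. To see this, silence $\lfloor0.4r\rfloor$ consecutive columns to the right of $N(0)$. Their load is at most $0.8r^2+O(r)$. A node to their right has at most
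$$(\arccos0.4-0.4\sqrt{0.84})\,r^2+O(r)\le0.8r^2+O(r)$$
neighbors to their left. So the algorithm stalls when $t\ge0.81r^2$ and $r$ is large, whereas $\sigma_2/2\approx0.9566$.

For $d\ge3$ we do not determine the term of order $r^{d-1}$, and we make no claim of efficiency.

\vskip0.3cm
\noindent\textbf{Outline of the paper.} Section~2 reduces the thresholds to vertex cuts and proves the geometric and lattice point estimates that we need. Section~3 contains the proofs of the three theorems.

\section{Preliminaries}

A \emph{cut} is a partition $(U,C,V)$ of $\Z^d$ in which $U$ and $V$ are nonempty and no node of $U$ is adjacent to a node of $V$. The first two lemmas adapt the criterion of \cite{PP,PPS} to the infinite grid, using the propagation from neighborhood to neighborhood of \cite{BV1}. Set
$$Z:=\{z\in\Z^d:\ r<|z|\le r+1\}.$$

\begin{lemma}\label{relay}
Suppose that for each $z\in Z$ there is a finite family $\mathcal P_z$ of simple paths from $N(0)$ to $z$ such that no union of two $t$-local subsets of $\Z^d\setminus\{z\}$ meets every path of $\mathcal P_z$. Then $t<t_b(r)$.
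\end{lemma}

\begin{proof}
Define the level of $y$ as $\min\{\|a\|_1:\ a\in\Z^d,\ y\in N(a)\}$. Nodes of level $0$ hear the origin and commit. If $y$ has level $j\ge1$, take a minimizer and move one of its nonzero coordinates one step towards $0$. This gives a node $a(y)$ such that $y-a(y)\in Z$ and all nodes of $N(a(y))$ have level less than $j$.

The protocol runs in phases, each long enough for a message to traverse any of the given paths. In phase $j$, for every $y$ of level $j$ and every path of $a(y)+\mathcal P_{y-a(y)}$, the first node sends its committed bit along the path. Each later node repeats what it hears from its predecessor. Call a bit \emph{admissible} for $y$ if some $t$-local set avoiding $y$ meets all the paths that failed to deliver this bit.

Suppose that the correct nodes of lower level have committed correctly, and that $y$ is correct. A path without faults delivers the true bit, so the true bit is admissible. If both bits were admissible, two $t$-local sets avoiding $y$ would together meet every path, contrary to the assumption. Thus $y$ commits to the unique admissible bit, and the lemma follows by induction.
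\end{proof}

\begin{lemma}\label{cuts}
One has
$$t_c(r)=\min L(C),\qquad t_b(r)=\min\max\big(L(F_0),L(F_1)\big),$$
where the minima are over all cuts $(U,C,V)$ and all partitions $C=F_0\cup F_1$. In particular, $t_c(r)\le2t_b(r)$.
\end{lemma}

\begin{proof}
Any cut can be translated so that $0\in U$. If all nodes of $C$ crash at the start, no information reaches $V$. If $L(F)<\min L(C)$, then $\Z^d\setminus F$ is connected and flooding succeeds. This proves the first formula.

Let $0\in U$ and $C=F_0\cup F_1$, with both parts $t$-local. Given a protocol, we construct two executions $E_0$, $E_1$ simultaneously, slot by slot. In $E_i$ the origin holds $i$, the faulty set is $F_{1-i}$, and each faulty node transmits what it transmits as a correct node in $E_{1-i}$. The nodes of $C$ then behave identically in both executions. By induction so do the nodes of $V$, which hear only $C\cup V$. Hence a node of $V$ cannot commit correctly in both.

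Conversely, suppose that no cut splits into two $t$-local sets, and fix $z\in Z$. We claim that for some $k$ the family of all simple paths from $N(0)$ to $z$ of length at most $k$ satisfies the assumption of Lemma~\ref{relay}. Otherwise, for each $k$ there are two $t$-local sets avoiding $z$ whose union meets all these paths. Along a subsequence their indicator functions converge pointwise. The limits $F_0$, $F_1$ are $t$-local and avoid $z$, and their union meets every simple path from $N(0)$ to $z$. Then $(F_0\cup F_1)\setminus\{0\}$ separates $0$ from $z$, a contradiction.
\end{proof}

We now turn to continuous barriers. A \emph{separated pair} is a pair of nonempty closed sets $U,V\subset\R^d$ with $\dist(U,V)\ge1$. Its \emph{gap} is the open set $W:=\R^d\setminus(U\cup V)$.

We use two classical facts. The first is the theorem of Archimedes: the projection of the unit sphere $\mathbb S^{d+1}\subset\R^{d+2}$ onto the first $d$ coordinates sends the uniform probability measure to the uniform probability measure on the unit ball. Akopyan and Karasev \cite{AK} used this projection to transfer waist inequalities from the sphere to the ball. The second is the isoperimetric inequality of L\'evy and Schmidt, see \cite{FLM}: if a closed subset of a sphere has at least the measure of a cap of angular radius $\alpha$, then its geodesic $\beta$-neighborhood has at least the measure of a cap of radius $\alpha+\beta$.

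\begin{lemma}\label{ball}
For every separated pair in $\R^d$, there is $p\in\R^d$ such that $\vol(W\cap B_1(p))\ge\sigma_d$.
\end{lemma}

\begin{proof}
The continuous function $p\mapsto\vol(U\cap B_1(p))-\vol(V\cap B_1(p))$ is nonnegative on $U$ and nonpositive on $V$. So it vanishes at some point, which we take as the origin.

Let $U^*,V^*\subset\mathbb S^{d+1}$ be the preimages of $U,V$ under the projection. They have the same normalized measure $\mu$. The projection is $1$-Lipschitz, so any point of $U^*$ and any point of $V^*$ are at chordal distance at least $1$, that is, at geodesic distance at least $\pi/3$.

Let $\mu_0$ be the measure of the cap $\{z_1\ge1/2\}$, whose angular radius is $\pi/3$. Suppose that $\mu>\mu_0$. Then the open $\pi/3$-neighborhood of $U^*$ has at least the measure $1-\mu_0$ of a cap of radius $2\pi/3$. It misses $V^*$, so $\mu\le\mu_0$, a contradiction. Therefore
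$$\vol(W\cap B_1(0))=(1-2\mu)\vol B_1(0)\ge(1-2\mu_0)\vol B_1(0)=\sigma_d,$$
where the last equality is again the theorem of Archimedes.
\end{proof}

In the plane we need a version that holds on each circle. For $s>1/2$, let $\theta(s):=2\arcsin\frac1{2s}<\pi$ be the angle subtended by a chord of length $1$ in a circle of radius $s$. The strip $\{|z_1|\le1/2\}$ meets $\partial B_s(0)$ in two arcs of angle $\theta(s)$, so
\begin{equation}\label{polar}
\sigma_2=\frac\pi4+\int_{1/2}^12\theta(s)\,s\,ds.
\end{equation}

\begin{lemma}\label{circle}
Let $(U,V)$ be a separated pair in $\R^2$, and suppose that
$$\max\big(\dist(p,U),\dist(p,V)\big)<s<1.$$
Then $W\cap\partial B_s(p)$ has angular measure at least $2\theta(s)$. If equality holds, the circle has two chords of length $1$, with distinct midpoints, each joining $U$ to $V$.
\end{lemma}

\begin{proof}
Note that $s>1/2$. Suppose first that the circle contains a point of $U$ and a point of $V$. Each of the two arcs between these points contains an open subarc lying in $W$, with one endpoint in $U$ and the other in $V$. These two subarcs are disjoint and each has angle at least $\theta(s)$. Both assertions follow.

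Suppose now that the circle misses one of the sets, say $U$. Take $a\in U$ with $m:=|a-p|<s$. Consider the closed arc of angle $2\theta(s)$ centered on a ray from $p$ through $a$. Since $1-\cos\theta(s)=1/(2s^2)$, every point $z$ of this arc satisfies
$$|z-a|^2\le(s-m)^2+\frac ms<\frac{s-m}s+\frac ms=1.$$
So a slightly longer arc misses $V$ and lies in $W$, and the inequality is strict.
\end{proof}

Finally, we count lattice points in the intersection of a disc and a strip. Each straight side may produce an error of order $r$. These errors cancel when a suitable lattice vector maps one side of the strip onto the other.

\begin{lemma}\label{count}
Let $n\in\R^2$ be a unit vector and let $v\in N(0)$ satisfy $h:=v\cdot n\ge r-\sqrt2$. Let $\Lambda$ be a coset of a sublattice of $\Z^2$ that contains $v$ and has index $j\in\{1,2\}$. Let $S=\{z:\ c\le z\cdot n<c+h\}$, and let $D$ be a closed disc of radius $r$ whose center is within $M\sqrt r$ of the middle line of $S$. Then
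$$\#(\Lambda\cap S\cap D)=\frac1j\vol(S\cap D)+O(r^{2/3}),$$
with a constant depending only on $M$.
\end{lemma}

\begin{proof}
We may assume that $r$ is large. Put $\Delta(E):=\#(\Lambda\cap E)-\vol(E)/j$. This quantity is additive and invariant under translation by $v$. For convex $E$ it is $O(1+\operatorname{diam}E)$.

If $E$ is an intersection of one or two discs of radius $r$, then $\Delta(E)=O(r^{2/3})$. This follows from the classical smoothing argument for the circle problem \cite[Chapter~8]{SS}, which we recall. Let $E_\pm$ be obtained by changing the radii to $r\pm\epsilon$, and let $\varphi_\epsilon$ be a standard mollifier supported in $B_\epsilon(0)$. Then
$$\mathbf 1_{E_-}*\varphi_\epsilon\le\mathbf 1_E\le\mathbf 1_{E_+}*\varphi_\epsilon,\qquad\vol E_\pm=\vol E+O(r\epsilon).$$
The divergence theorem and van der Corput's lemma, applied to the at most two boundary arcs, give $|\widehat{\mathbf 1}_{E_\pm}(\omega)|=O(r^{1/2}|\omega|^{-3/2})$. Poisson summation then yields $\Delta(E)=O(r\epsilon+r^{1/2}\epsilon^{-1/2})$, and we take $\epsilon=r^{-1/3}$.

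Let $H=\{z\cdot n<c\}$ and $D'=D-v$. Since $S=(H+v)\setminus H$,
$$\Delta(S\cap D)=\Delta(D'\cap H)-\Delta(D\cap H)=\Delta(D')-\Delta(D\cap D')-\Delta(E_1)-\Delta(E_2),$$
where $E_1=(D'\setminus D)\setminus H$ and $E_2=(D\setminus D')\cap H$. It remains to bound the last two terms.

Take orthonormal coordinates $(\xi,\zeta)$ in which $D$ and $D'$ have centers $(0,|v|/2)$ and $(0,-|v|/2)$. Since $v/|v|=n+O(r^{-1/2})$, one has $z\cdot n-c=\zeta+O(\sqrt r)$ on $D\cup D'$. On $E_1$ we have $\zeta<0\le z\cdot n-c$, and on $E_2$ we have $z\cdot n-c<0<\zeta$. Hence $\zeta=O(\sqrt r)$ on both sets. On these sets $r^2$ lies between the two numbers $\xi^2+(\zeta\pm|v|/2)^2$, so $|\xi|=\frac{\sqrt3}2r+O(\sqrt r)$.

Thus $E_1$ and $E_2$ are contained in two disjoint squares of side $O(\sqrt r)$. In each square, $E_i$ is a difference of two nested convex sets. It follows that $\Delta(E_i)=O(\sqrt r)$.
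\end{proof}

\section{Proofs of Theorems~\ref{Th1}--\ref{Th3}}

For $X\subset\Z^d$, write $\widetilde X:=X+[-\frac12,\frac12]^d$, and put $\rho:=r-\sqrt d$. If $U,V\subset\Z^d$ are disjoint and have no edge between them, then $\dist(\widetilde U,\widetilde V)\ge\rho$. If $x$ is a lattice point nearest to $p\in\R^d$, then
\begin{equation}\label{cover}
B_\rho(p)\subset\widetilde{N(x)}.
\end{equation}

\subsection{Proof of Theorem~\ref{Th1}}

Let $(U,C,V)$ be a cut. By Lemma~\ref{ball}, scaled by $\rho$, there is $p$ such that $B_\rho(p)\setminus(\widetilde U\cup\widetilde V)$ has volume at least $\sigma_d\rho^d$. By \eqref{cover}, this set is covered by the unit cubes centered at the points of $C\cap N(x)$. Hence $L(C)\ge\sigma_d\rho^d$, and Lemma~\ref{cuts} gives the first two inequalities.

For the last inequality we use Koo's strip $C=\{z\in\Z^d:\ 1\le z_1\le\lfloor r\rfloor\}$, split into $F_0$ and $F_1$ by the parity of $z_2$. Let $R=r+\sqrt d/2$. For any $x$, the unit cubes centered in $C\cap N(x)$ lie in the intersection of a ball of radius $R$ and a slab of width at most $R$. Such an intersection is largest when the slab is central, so $\#(C\cap N(x))\le\sigma_dR^d$. At most $r(2r+1)^{d-2}$ lines parallel to the second axis meet $C\cap N(x)$. On each of them, the numbers of points of $F_0\cap N(x)$ and $F_1\cap N(x)$ differ by at most one. Therefore $2L(F_i)\le\sigma_dR^d+r(2r+1)^{d-2}$ for $i=0,1$, and Lemma~\ref{cuts} applies. \qed

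\subsection{Proof of Theorem~\ref{Th2}}

We first show that a planar barrier which is extremal in Lemma~\ref{ball} contains a straight strip.

\begin{lemma}\label{rigid}
Let $(U,V)$ be a separated pair in $\R^2$ such that $\vol(W\cap B_1(p))\le\sigma_2$ for all $p$. Then, after an isometry,
\begin{equation}\label{flat}
U\supset\R\times[-1,-\tfrac12],\qquad V\supset\R\times[\tfrac12,1].
\end{equation}
\end{lemma}

\begin{proof}
The set $\Gamma:=\{p:\ \dist(p,U)=\dist(p,V)\}$ is closed and nonempty. Let $p\in\Gamma$, and let $m\ge1/2$ be the common distance. Since $B_m(p)\subset W$, Lemma~\ref{circle} and \eqref{polar} force $m=1/2$. They also force equality in Lemma~\ref{circle} for almost every $s\in(1/2,1)$.

As $\dist(U,V)\ge1$, the points of $U$ and $V$ nearest to $p$ are unique and opposite. Write them as $p-\frac12\nu(p)$ and $p+\frac12\nu(p)$, with $|\nu(p)|=1$. For $q,q'\in\Gamma$ and $\bar\nu=\frac12(\nu(q)+\nu(q'))$, separation gives $|\bar\nu\pm(q-q')|\ge1$. Equivalently,
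\begin{equation}\label{reach}
\tfrac14|\nu(q)-\nu(q')|^2+2|\bar\nu\cdot(q-q')|\le|q-q'|^2.
\end{equation}
In particular, $\nu$ is $2$-Lipschitz on $\Gamma$. If $q,q'\in\Gamma\cap B_{1/6}(p)$, then $|\bar\nu-\nu(p)|\le1/3$, and \eqref{reach} yields
$$|\nu(p)\cdot(q-q')|\le\tfrac12|q-q'|.$$
So every chord of $\Gamma\cap B_{1/6}(p)$ makes an angle of at most $\pi/6$ with $\nu(p)^\perp$. It follows that, for $0<\lambda<1/6$, the circle $\partial B_\lambda(p)$ contains at most one point of $\Gamma$ on each side of the line $p+\R\nu(p)$, and none on this line. Indeed, two points on the same side would span a chord making an angle of at least $\pi/3$ with $\nu(p)^\perp$.

For almost every such $\lambda$, apply the equality case of Lemma~\ref{circle} with $s=\sqrt{\lambda^2+1/4}$. The midpoint $q$ of either chord belongs to $\Gamma\cap\partial B_\lambda(p)$, and $\nu(q)$ is parallel to the chord. Hence $\nu(q)\perp q-p$. Since $\Gamma$ is closed and $\nu$ is continuous, there is a point with these properties on each side for every $\lambda\in(0,1/6)$. By the preceding paragraph, these are all the points of $\Gamma\cap\partial B_\lambda(p)$.

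We have shown that $\nu(q)\perp q-p$ whenever $p,q\in\Gamma$ and $|p-q|<1/6$. Exchanging $p$ and $q$ gives $\nu(p)\perp q-p$. Therefore $\Gamma\cap B_{1/6}(p)$ is the diameter orthogonal to $\nu(p)$, and $\nu$ is constant on it. By iteration, $\Gamma$ contains a whole line on which $\nu$ is a constant normal vector.

After an isometry, $U\supset\R\times\{-\frac12\}$ and $V\supset\R\times\{\frac12\}$. The open strip between these lines lies in $W$, and it already has area $\sigma_2$ in each unit disc centered on its middle line. As $W$ is open, it does not meet $\{\frac12<|z_2|<1\}$. Since $U$ and $V$ are closed and separated, \eqref{flat} follows.
\end{proof}

For $r-\sqrt2\le h\le r$, the area of a central strip of width $h$ in a disc of radius $r$ is
\begin{equation}\label{area}
I(h):=\int_{-h/2}^{h/2}2\sqrt{r^2-\zeta^2}\,d\zeta=\sigma_2r^2-\sqrt3\,(r-h)\,r+O(1).
\end{equation}
The next lemma compares an optimal cut with a flat one. We choose the disc so that the two cuts agree at the four corners, and then match their points along a lattice vector.

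\begin{lemma}\label{lower}
For $d=2$, one has $t_c(r)\ge I(r-\delta(r))-o(r)$ as $r\to+\infty$.
\end{lemma}

\begin{proof}
It suffices to prove the estimate along a subsequence of any sequence $r=r_k\to+\infty$. Take cuts $(U_k,C_k,V_k)$ with $L(C_k)=t_c(r)$. By Theorem~\ref{Th1}, $L(C_k)=(\sigma_2+o(1))r^2$. Throughout the proof $k$ is large.

\medskip
\emph{Step 1: the cuts become flat.} Choose $p_k\in\R^2$ equidistant from $U_k$ and $V_k$. The common distance is at most $r+1$, since otherwise $C_k$ contains a whole neighborhood. Along a subsequence, the distance functions of $(U_k-p_k)/r$ and $(V_k-p_k)/r$ converge locally uniformly to those of a separated pair $(U,V)$.

Let $p\in\R^2$ and let $K$ be a compact subset of $W\cap B_1(p)$. The lattice points within distance $1$ of $p_k+rK$ lie in $C_k$ and in a single neighborhood. Thus $r^2\vol K\le L(C_k)$, and so $\vol(W\cap B_1(p))\le\sigma_2$. By Lemma~\ref{rigid}, after changing $p_k$ and choosing suitable orthonormal axes, we may assume \eqref{flat}.

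Then $U$ misses $\R\times(-\frac12,2)$ and $V$ misses $\R\times(-2,\frac12)$. For $|z_2+\frac12|<\frac14$, we have $\dist(z,V)=\frac12-z_2$, and the unique nearest point is $(z_1,\frac12)$. The intermediate value theorem, applied first on a vertical segment and then on a circular arc, gives points $a^-,a^+\in\R^2$ with
$$\dist(a^\pm,V_k)=r,\qquad|a^+-a^-|=\sqrt3\,r,\qquad\frac{a^\pm-p_k}r\to\Big(\pm\frac{\sqrt3}2,-\frac12\Big).$$
Let $b^\pm\in V_k$ be nearest to $a^\pm$. Then $(b^\pm-p_k)/r\to(\pm\frac{\sqrt3}2,\frac12)$.

Let $n$ be the unit normal to $a^+-a^-$ that tends to $(0,1)$. Let $x$ be a lattice point nearest to $\frac12(a^++a^-)+\frac r2n$, and set $D=\overline{B_r(x)}$. From now on we use orthonormal coordinates $z=(\xi,\zeta)$ with origin $x$, first axis along $a^+-a^-$ and second axis along $n$. With $\ell=\frac{\sqrt3}2r$, we have $|a^\pm-(\pm\ell,-\frac r2)|\le1$. There are numbers $\eta=\eta_k\to0$, with $\eta^2r\ge1$, such that $|b^\pm-a^\pm-rn|\le\eta r$ and
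\begin{equation}\label{rough}
U_k\cap D\subset\{\zeta\le-\tfrac r2+\eta^2r\},\qquad V_k\cap D\subset\{\zeta\ge\tfrac r2-\eta^2r\}.
\end{equation}

\emph{Step 2: a sharper bound near the corners.} For $z=(\xi,\zeta)$, put $y=\ell-|\xi|$ and $e=4\eta|y|+2$. We claim that
\begin{equation}\label{cone}
\zeta\le-\tfrac r2+e\ \text{ on }U_k\cap D,\qquad\zeta\ge\tfrac r2-e\ \text{ on }V_k\cap D.
\end{equation}
For $|y|\ge\eta r$ this follows from \eqref{rough}. Suppose that $|y|<\eta r$, and let $(a,b)=(a^\pm,b^\pm)$ according to the sign of $\xi$.

If $z\in U_k\cap D$, write $z-a=u=(u_1,u_2)$, so that $|u_1|\le|y|+1$. There is nothing to prove if $u_2\le0$. Otherwise $|u|\le3\eta r$ by \eqref{rough}. Since $|z-b|>r=|a-b|$, we have $2u\cdot(b-a)<|u|^2$, and therefore
$$2ru_2\le|u|^2+2\eta r|u|\le5\eta r|u|.$$
Hence $u_2\le4\eta|u_1|$, which gives the first bound.

If $z\in V_k\cap D$, put $u=z-a-rn$. We may assume that $u_2<0$, and then again $|u|\le3\eta r$. From $|z-a|\ge r$ we get $2r|u_2|\le|u|^2\le3\eta r|u|$. Hence $|u_2|\le4\eta|u_1|$, which gives the second bound.

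\medskip
\emph{Step 3: matching with a flat strip.} Let $v\in N(0)$ maximize $h:=v\cdot n$. By \eqref{delta}, $r-\delta(r)\le h\le r$. The component of $v$ orthogonal to $n$ has length at most $\sqrt{r^2-h^2}\le2\sqrt r$. Let $S=\{-\frac h2\le\zeta<\frac h2\}$. For each lattice point $z\in S\cap D$, define
$$\phi(z)=\begin{cases}z+v&\text{if }z\in U_k,\\ z&\text{if }z\in C_k,\\ z-v&\text{if }z\in V_k.\end{cases}$$
The map $\phi$ is injective, because $S-v$, $S$ and $S+v$ are disjoint. Moreover, $\phi(z)\in C_k$ whenever $\phi(z)\in D$. Indeed, if $z\in U_k$, then $z+v$ is adjacent to $z$, so it is not in $V_k$. Its second coordinate is positive, so by \eqref{rough} it is not in $U_k\cap D$. The case $z\in V_k$ is symmetric.

It remains to count the points with $\phi(z)\notin D$. Let $z\in U_k\cap S\cap D$. By \eqref{cone}, $0\le\zeta+\frac r2\le e$. If $y<0$, then
$$\ell^2+2\ell|y|\le\xi^2\le r^2-\zeta^2\le\ell^2+re,$$
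which forces $|y|\le2$. If $y\ge4\sqrt r$, then $e=o(y)$ uniformly, and $y\le\ell$ gives
$$|\phi(z)-x|^2\le\Big(\ell-\frac y2\Big)^2+\Big(\frac r2+e\Big)^2\le r^2-\frac34\ell y+re+e^2<r^2.$$
So $\phi(z)\notin D$ requires $|y|\le4\sqrt r$ and $0\le\zeta+\frac r2\le16\eta\sqrt r+2$. These conditions describe two rectangles, which contain $O(\eta r+\sqrt r)=o(r)$ lattice points. The same count holds for $V_k$.

By Lemma~\ref{count} with $j=1$, we conclude that
$$L(C_k)\ge\#(C_k\cap D)\ge\#(\Z^2\cap S\cap D)-o(r)\ge I(h)-o(r)\ge I(r-\delta(r))-o(r).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th2}]
Let $h=r-\delta(r)$. In view of Lemma~\ref{lower}, \eqref{area} and $t_c\le2t_b$, it suffices to prove that
\begin{equation}\label{upper}
t_b(r)\le\tfrac12I(h)+O(r^{2/3}).
\end{equation}
Take $n$ attaining the minimum in \eqref{delta}, and $v\in N(0)$ with $v\cdot n=h$. Let $S=\{0\le z\cdot n<h\}$. An edge changes $z\cdot n$ by at most $h$, so $S\cap\Z^2$ separates the lattice points on the two sides of $S$. Some nonzero linear form on $(\Z/2\Z)^2$ vanishes at $v$. Its kernel defines a sublattice $\Lambda_0\ni v$ of index $2$. Let $\Lambda_1$ be the other coset, and put $F_i=S\cap\Lambda_i$.

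Let $J(s)$ be the area of $S\cap D$, where $D$ is a disc of radius $r$ whose center is at distance $s$ from the middle line of $S$. The function $J$ is nonincreasing, and $J(0)=I(h)$. With $g(\zeta)=2\sqrt{r^2-\zeta^2}$, for $0\le s\le r/4$ and large $r$,
$$J'(s)=g(\tfrac h2+s)-g(\tfrac h2-s)\le-\tfrac s2,$$
because $g'\le-\frac14$ on $[r/8,r)$. Hence $J(s)\le I(h)-M^2r/4$ for $s\ge M\sqrt r$, when $M$ is fixed and $r$ is large.

The set $S\cap D$ is convex, so $\#(F_i\cap D)=\frac12J(s)+O(r)$ with an absolute constant. For a sufficiently large fixed $M$, this number is at most $\frac12I(h)$ whenever $s\ge M\sqrt r$. For $s\le M\sqrt r$, it is at most $\frac12I(h)+O(r^{2/3})$ by Lemma~\ref{count}. Thus $L(F_i)\le\frac12I(h)+O(r^{2/3})$ for $i=0,1$, and Lemma~\ref{cuts} gives \eqref{upper}.
\end{proof}

\subsection{Proof of Theorem~\ref{Th3}}

Voting over disjoint paths goes back to Dolev \cite{Dol}, and confining the paths to one neighborhood is the method of \cite{BV1}. What we add is the sharp number of paths.

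\begin{lemma}\label{paths}
Let $d=2$, $r\ge8$ and $z\in Z$. Let $x$ be a lattice point nearest to $p=z/2$. Then $N(x)$ contains at least $\sigma_2r^2-13r$ paths from $N(0)$ to $z$ that pairwise have only $z$ in common.
\end{lemma}

\begin{proof}
Both $0$ and $z$ belong to $N(x)$. Let $C\subset N(x)\setminus\{z\}$ meet every path in $N(x)$ from $N(0)$ to $z$. By Menger's theorem, it suffices to bound $\#C$ from below.

The set $C'=C\setminus\{0\}$ separates $0$ from $z$ in $N(x)$. Let $U$ be the component of $0$ in $N(x)\setminus C'$, and let $V=N(x)\setminus(U\cup C')$. Then $z\in V$ and $\dist(\widetilde U,\widetilde V)\ge\rho=r-\sqrt2$. Put $W=\R^2\setminus(\widetilde U\cup\widetilde V)$ and $m=|z|/2$, so that $\rho/2<m<\rho$ and $2m-\rho\le1+\sqrt2$.

For $s<\rho-m$, every point of $\partial B_s(p)$ is at distance less than $\rho$ from both $0$ and $z$, so the whole circle lies in $W$. For $m<s<\rho$, Lemma~\ref{circle}, scaled by $\rho$, shows that $W$ covers at least as much of $\partial B_s(p)$ as a strip of width $\rho$ centered at $p$ does. The remaining annulus has area $\pi\rho(2m-\rho)$. By \eqref{cover},
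$$\#C\ge\vol(W\cap B_\rho(p))\ge\sigma_2\rho^2-\pi(1+\sqrt2)\rho\ge\sigma_2r^2-13r,$$
since $2\sqrt2\,\sigma_2+\pi(1+\sqrt2)<13$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th3}]
The assumption gives $2t+1\le\sigma_2r^2-13r$. For each $z\in Z$, let $\mathcal P_z$ consist of $2t+1$ of the paths in Lemma~\ref{paths}. All nodes compute these families by the same maximum flow algorithm. The paths of $\mathcal P_z$ lie in one neighborhood, so a $t$-local set avoiding $z$ meets at most $t$ of them. Hence the protocol of Lemma~\ref{relay} applies, and the admissible bit is the one delivered by at least $t+1$ paths.

Apart from the first transmission of the origin, a node transmits only for targets $y$ within distance $2r$. For each such $y$ it lies on at most one path and transmits once. The message consists of one bit and the position of $y$ relative to the sender. This gives $O(r^2)$ messages of $O(\log r)$ bits.
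\end{proof}

\begin{thebibliography}{99}
\bibitem{AK} A. Akopyan, R. Karasev, A tight estimate for the waist of the ball, Bull. London Math. Soc. 49 (2017), 690--693.
\bibitem{AGGMN} D. Alistarh, S. Gilbert, R. Guerraoui, Z. Milosevic, C. Newport, Securing every bit: authenticated broadcast in radio networks, Proc. SPAA 2010.
\bibitem{BV1} V. Bhandari, N. H. Vaidya, On reliable broadcast in a radio network, Proc. PODC 2005, 138--147.
\bibitem{BV2} V. Bhandari, N. H. Vaidya, Reliable broadcast in radio networks with locally bounded failures, IEEE Trans. Parallel Distrib. Syst. 21 (2010), 801--811.
\bibitem{Dol} D. Dolev, The Byzantine generals strike again, J. Algorithms 3 (1982), 14--30.
\bibitem{FLM} T. Figiel, J. Lindenstrauss, V. D. Milman, The dimension of almost spherical sections of convex bodies, Acta Math. 139 (1977), 53--94.
\bibitem{KPSY} V. King, C. Phillips, J. Saia, M. Young, Sleeping on the job: energy-efficient broadcast for radio networks, arXiv:0710.2532.
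\bibitem{Koo} C.-Y. Koo, Broadcast in radio networks tolerating Byzantine adversarial behavior, Proc. PODC 2004, 275--282.
\bibitem{KBKV} C.-Y. Koo, V. Bhandari, J. Katz, N. H. Vaidya, Reliable broadcast in radio networks: the bounded collision case, Proc. PODC 2006, 258--264.
\bibitem{PPS} A. Pagourtzis, G. Panagiotakos, D. Sakavalas, Reliable broadcast with respect to topology knowledge, Distrib. Comput. 30 (2017), 87--102.
\bibitem{PP} A. Pelc, D. Peleg, Broadcasting with locally bounded Byzantine faults, Inform. Process. Lett. 93 (2005), 109--115.
\bibitem{SS} E. M. Stein, R. Shakarchi, Functional Analysis, Princeton University Press, 2011.
\end{thebibliography}

\end{document}
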